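\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\adp}{{\sf AD}^+}
\newcommand{\rest}{\restriction}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ult}{Ult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A simpler proof of the Jackson--Sargsyan--Steel theorem on cutpoints in mouse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our background theory is $\adp$, and our terminology for mouse pairs is that of \cite{book} and \cite{mpsc}. For a projectum stable mouse pair $(P,\Sigma)$, the limit of its countable nondropping iterates is written $M_\infty(P,\Sigma)$. An extender $E$ {\em overlaps} $\theta$ if $\crit(E)<\theta\le\lh(E)$. A {\em cutpoint} of a premouse $M$ is an ordinal that no extender on the $M$-sequence overlaps. We write $o(\mu)^M$ for the strict supremum of the indices of the extenders on that sequence with critical point $\mu$. If $U$ is a measure on $\kappa$, then $j_U(\gamma)$ is the order type of ${}^\kappa\gamma/U$. Cardinals and cofinalities are those of $V$ unless a model is named.

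Jackson, Sargsyan and Steel \cite{jss} conjecture that a cardinal below the height of a mouse limit is Suslin exactly when it is a cutpoint of that limit. Their main theorem, \cite[Theorem 1.7]{jss}, describes the limit between a limit Suslin cardinal and the next Suslin cardinal. It has four clauses. We give a simpler proof of the first three in full generality. We show that the fourth is false as stated, and prove it under an additional hypothesis.

As in \cite{jss}, one result produces a measure and another bounds its ultrapower. The first is a special case of Sargsyan's theorem \cite[Theorem 1.3]{jss}, except that the critical point need not be a cutpoint.

\begin{theorem}\label{existence}
Let $(P,\Sigma)$ be a projectum stable mouse pair, and let $\kappa<\theta$ be infinite cardinals, with $\theta$ a limit cardinal of cofinality $\omega$. Suppose that an extender on the sequence of $M_\infty(P,\Sigma)$ with critical point below $\kappa^+$ overlaps $\theta$. Then $\theta\le j_U(\kappa)$ for some measure $U$ on $\kappa$.
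\end{theorem}

We use Sargsyan's representing functions, but we cut the mice at the preimage of $\theta$ rather than at the index of the extender. Iterations of the resulting segment are then iterations of the whole mouse. So we need only the statement that every iterate is a normal iterate, and there is no calculation with weak tree embeddings.

\begin{theorem}\label{bound}
Let $\kappa$ be a Suslin cardinal of uncountable cofinality, and $U$ a measure on $\kappa$. Then $j_U(\kappa^+)=j_U(\kappa)^+$. If $\lambda$ is the next Suslin cardinal, then $j_U(\kappa)<\lambda$.
\end{theorem}

For $\kappa$ a limit of Suslin cardinals, the second assertion is Jackson's \cite[Theorem 1.4]{jss}. The argument there has three cases: $\kappa$ is inductive-like, otherwise regular, or singular. The second uses the strong partition property, and the key step of the third is left unproved. We replace the three cases by one short game, which uses no partition property and does not require $\kappa$ to be a limit. This is the main simplification.

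The rule in our game that the first player to fail loses comes from Martin's proofs of partition properties (see \cite{jackson}, \cite{chan}). The use of a fixed point comes from Moschovakis's proof of the Coding Lemma. We also use a crude form of Martin's non-uniformization argument, as Jackson does.

\begin{theorem}[Jackson, Sargsyan, Steel]\label{main}
Let $(P,\Sigma)$ be a projectum stable mouse pair with limit $M_\infty$, and let $\kappa<o(M_\infty)$ have uncountable cofinality and be a limit of Suslin cardinals. Then
\begin{itemize}
\item[(1)] the cutpoints of $M_\infty$ are cofinal in $\kappa$.
\end{itemize}
If also $\kappa^+\le o(M_\infty)$, and $\lambda$ is the next Suslin cardinal after $\kappa$, then
\begin{itemize}
\item[(2)] $o(\mu)^{M_\infty}=\lambda$ for some cutpoint $\mu\in[\kappa,\kappa^+)$ of $M_\infty$, and
\item[(3)] $o(\kappa)^{M_\infty}\ge\kappa^+$ implies $o(\kappa)^{M_\infty}=\lambda$.
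\end{itemize}
\end{theorem}

A related theorem of Blue and Sargsyan \cite[Theorem 5.1]{bs} makes regular Suslin cardinals cutpoints in the limits of certain mice over a cone of reals. It does not treat an arbitrary given pair.

Let $S_\kappa$ be the class of $\kappa$-Suslin sets. Clause (4) of \cite[Theorem 1.7]{jss} says that $o(\kappa)^{M_\infty}=\lambda$ whenever $S_\kappa$ is closed under $\forall^\R$. Its proof takes the whole strategy of a pair whose limit has size $\kappa$ to be $\kappa$-Suslin. But the limit does not control the strategy on trees that drop irrecoverably, and this affects the conclusion.

\begin{theorem}\label{four}
\begin{itemize}
\item[(a)] In the situation of Theorem \ref{main}(2), let $S_\kappa$ be closed under $\forall^\R$. Suppose that the whole strategy of $W|\xi$ is $\kappa$-Suslin whenever $W$ is a nondropping iterate of $P$ and $\xi$ is a successor cardinal of $W$ with $\pi_{W,\infty}(\xi)<\kappa^+$. Then $o(\kappa)^{M_\infty}=\lambda$.
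\item[(b)] Suppose there is a pure extender pair whose premouse is a tame model of {\sf ZFC} with infinitely many Woodin cardinals below a measurable cardinal. Let $\kappa=(\boldsymbol\delta^2_1)^{L(\R)}$. Then there is a projectum stable pair whose limit satisfies $o(\kappa)^{M_\infty}<\kappa^+\le o(M_\infty)$.
\end{itemize}
\end{theorem}

The cardinal in (b) is a regular limit of Suslin cardinals, and $S_\kappa=(\boldsymbol\Sigma^2_1)^{L(\R)}$ is closed under $\forall^\R$. So the additional hypothesis in (a) cannot be dropped.

Sections 2--4 prove Theorem \ref{main}, and Section 5 proves Theorem \ref{four}. No result of \cite{jss} is used.

\section{Proof of Theorem \ref{existence}}

From now on iterates are countable and nondropping, and normal trees are $\lambda$-tight. Let $\cF$ be the countably directed system of iterates of $(P,\Sigma)$, with maps $\pi_{R,W}$ and $\pi_{W,\infty}$. We use the following general facts.
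\begin{itemize}
\item {\em Full normalization} \cite{ss}. If $W$ is an iterate of $R\in\cF$, then $\pi_{R,W}$ is the main branch embedding of a normal tree by $\Sigma_R$. The tail strategy $\Sigma_W$ depends only on $W$.
\item {\em Internal lift consistency} \cite{book}. A stack on $Q\lhd W$ is by the strategy that $Q$ inherits from $W$ iff its lift to $W$ is by $\Sigma_W$.
\item {\em Strategy coherence} \cite{book}. If a normal tree by the strategy uses $E$ from a model $W$, then the levels of $W$ below $\lh(E)$ inherit the same strategies from $W$ as from the later models.
\end{itemize}
Initial segments always carry their inherited strategies, which we omit from the notation.

\begin{definition}
A {\em cut} of $W$ is a cardinal $\theta$ of $W$ with $\theta<o(W)$ and $\theta\le\rho_{k(W)}(W)$ whose cofinality is either $\theta$ or not measurable in $W$. Here cofinality is computed with the functions used in ultrapowers of $W$. We give $W|\theta$ degree $0$.
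\end{definition}

Successor cardinals below $\rho_{k(W)}(W)$ are cuts. The first lemma is standard.

\begin{lemma}\label{local}
Let $\theta$ be a cut of $W\in\cF$, and $Q=W|\theta$.
\begin{itemize}
\item[(a)] For each iterate $Q'$ of $Q$ there is an iterate $W'$ of $W$ such that $\pi_{W,W'}(Q)=Q'$ and $\pi_{W,W'}\rest Q=\pi_{Q,Q'}$.
\item[(b)] Suppose $\theta$ is also a cutpoint of $W$. If $W'$ is an iterate of $W$ and $\theta'=\sup\pi_{W,W'}``\theta$, then $\theta'$ is a cut and a cutpoint of $W'$, and $Q$ iterates to $W'|\theta'$ with map $\pi_{W,W'}\rest Q$. Hence $M_\infty(Q)\unlhd M_\infty$ and $\pi_{Q,\infty}=\pi_{W,\infty}\rest Q$. The height of $M_\infty(Q)$ is at most $\pi_{W,\infty}(\theta)$, with equality if $\theta$ is a successor cardinal of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider an ultrapower of $W$ with critical point $\nu<\theta$. The cofinality of $\theta$ is not $\nu$, so every function into $Q$ used in the ultrapower agrees almost everywhere with a function in $Q$. Thus the ultrapower of $Q$ is the image of $Q$. The same holds at the later nondropping models of a tree on $Q$, and any drop is to a proper initial segment of the image of $Q$. So the maps lifting such a tree to $W$ are identities, and internal lift consistency applies.

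(b) Let $\cT$ be the normal tree from $W$ to $W'$, and let $\cT\rest(\gamma+1)$ be its longest initial part that comes from a tree on $Q$. The branch to $\gamma$ does not drop. Since $i_{0,\gamma}(\theta)$ is a cutpoint, all the remaining extenders have critical point at least $i_{0,\gamma}(\theta)$. So $\gamma$ is on the main branch and $\theta'=i_{0,\gamma}(\theta)$, which gives the first assertion. That assertion applies again to $W'$, and by (a) every iterate of $Q$ occurs as some $W'|\theta'$. Now pass to the limit. If $\theta$ is a successor cardinal, all the maps are continuous at its images.
\end{proof}

Any cut can be made into a cutpoint.

\begin{lemma}\label{uncover}
Let $\theta$ be a cut of $W\in\cF$. There is an $S\in\cF$ such that $\theta$ is a cut and a cutpoint of $S$, the pairs $S|\theta$ and $W|\theta$ are equal, and $\pi_{S,\infty}(\theta)\le\pi_{W,\infty}(\crit(E))$ for each $E$ on the $W$-sequence that overlaps $\theta$.
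\end{lemma}

\begin{proof}
Consider all $S\in\cF$ such that $\theta$ is a cut of $S$ and $S|\theta=W|\theta$ as pairs. Suppose $E$ on the sequence of such an $S$ overlaps $\theta$. Then $E$ is total on $S$, and $\theta\le\lambda(E)$. Let $S'=\ult(S,E)$. We have $\theta<\rho_{k(S')}(S')$, and every subset of $\theta$ in $S'$ belongs to $S||\lh(E)$. So $\theta$ is a cut of $S'$, and by strategy coherence $S'$ is again in our collection. Moreover
\[
\pi_{S',\infty}(\theta)\le\pi_{S',\infty}(\lambda(E))=\pi_{S,\infty}(\crit(E))<\pi_{S,\infty}(\theta).
\]
Thus any $S$ that minimizes $\pi_{S,\infty}(\theta)$ is as required.
\end{proof}

Now let $\theta$ be as in the theorem, overlapped by an extender with critical point $\mu<\kappa^+$. Passing to an iterate, we may assume that this extender comes from $P$, and that $\ran(\pi_{P,\infty})$ contains $\theta$ and a cofinal subset of $\theta$. For $W\in\cF$ put
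\[
\theta_W=\pi_{W,\infty}^{-1}(\theta),\qquad Q_W=W|\theta_W,\qquad \alpha(W)=o(M_\infty(Q_W)).
\]
Each $\pi_{R,W}$ maps $\theta_R$ cofinally into $\theta_W$. In particular $\theta_W$ does not have measurable cofinality in $W$. Also $\theta\le\rho_{k(P)}(M_\infty)$, because $\theta$ is a cardinal of $V$ and $M_\infty$ is $k(P)$-sound. So $\theta_W$ is a cut of $W$, and the two lemmas give
\[
\alpha(W)\le\mu .
\]

\medskip\noindent
{\em Claim 1.} If $W_0,W_1$ are iterates of $R\in\cF$ and $Q_{W_0}=Q_{W_1}$, then $\pi_{R,W_0}$ and $\pi_{R,W_1}$ agree on $\theta_R$.

\begin{proof}
Let $\eta=\theta_{W_0}=\theta_{W_1}$. The normal tree from $R$ to $W_i$ always uses the least disagreement with $W_i$. So the extenders of length $<\eta$ form the same initial part of both trees. Let $\gamma$ be the last node of this part.

Suppose $F$ has length at least $\eta$ and is used on the main branch to $W_i$. Since $\eta$ is a limit cardinal of $W_i$, we have $\lambda(F)\ge\eta$. The range of $\pi_{R,W_i}$ is cofinal in $\eta$ and misses $[\crit(F),\lambda(F))$, so $\crit(F)\ge\eta$. Hence $F$ is not applied to a model before $\gamma$. Both main branches therefore pass through $\gamma$ and afterwards fix all ordinals below $\eta$. So both maps agree with $i_{0,\gamma}$ on $\theta_R$.
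\end{proof}

Let $D_R=\{\alpha(W)\mid W\text{ is an iterate of }R\}$. For $a<\theta_R$, define $f_{R,a}\colon D_R\to\mu$ by
\[
f_{R,a}(\alpha(W))=\pi_{Q_W,\infty}(\pi_{R,W}(a)).
\]

\medskip\noindent
{\em Claim 2.} $f_{R,a}$ is well defined.

\begin{proof}
Let $W_0,W_1$ be iterates of $R$ with $\alpha(W_0)=\alpha(W_1)$. Take $S_0,S_1$ from Lemma \ref{uncover}, and a common iterate $N$ of them. By Lemma \ref{local}(b), $Q_{W_i}$ iterates to $N|\eta_i$ for some $\eta_i$ that is a cut and a cutpoint of $N$. If $\eta_0<\eta_1$, then $\alpha(W_0)\le\pi_{N,\infty}(\eta_0)<\alpha(W_1)$. By symmetry $\eta_0=\eta_1$, so the $Q_{W_i}$ have a common iterate $Q$.

Lemma \ref{local}(a) gives iterates $W_i'$ of $W_i$ with $Q_{W_i'}=Q$ and
\[
\pi_{Q_{W_i},\infty}(\pi_{R,W_i}(a))=\pi_{Q,\infty}(\pi_{R,W_i'}(a)).
\]
By Claim 1, the right side does not depend on $i$.
\end{proof}

The sets $D_R$ generate a countably complete filter on $\mu+1$. By Kunen's theorem, every countably complete filter on an ordinal below $\Theta$ extends to a measure (see \cite{jackson}). Let $U$ be such an extension. If $R'$ is an iterate of $R$, then $f_{R',\pi_{R,R'}(a)}$ is a restriction of $f_{R,a}$. If $a<b$, then $f_{R,a}<f_{R,b}$ everywhere on $D_R$. So
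\[
\pi_{R,\infty}(a)\longmapsto[f_{R,a}]_U
\]
is an increasing map from $\theta$ into $j_U(\mu)$. An injection of $\mu+1$ into $\kappa$ turns $U$ into a measure on $\kappa$, and shows that $|j_U(\mu)|\le j_U(\kappa)$. Since $\theta$ is a cardinal, $\theta\le j_U(\kappa)$. \qed

\section{Proof of Theorem \ref{bound}}

Let $S_{<\kappa}=\bigcup_{\gamma<\kappa}S_\gamma$. We use these facts from the general theory of Suslin cardinals; see \cite[\S\S2--3]{jackson}, in particular Theorem 3.28 there.
\begin{itemize}
\item[(S1)] For every Suslin cardinal $\gamma$, the class $S_\gamma$ has universal sets and is closed under continuous preimages, $\exists^\R$, countable intersections, and unions of length $\gamma$. It contains the complements of the sets in $S_{<\gamma}$. Its wellfounded relations have rank $<\gamma^+$ (Kunen--Martin), and $\gamma^+$ is regular.
\item[(S2)] If $\kappa$ is a Suslin cardinal of uncountable cofinality, there is a map $\psi$ from a set of reals $B$ onto $\kappa$ such that $\{u\mid\psi(u)=\beta\}$ and $\{u\mid\psi(u)<\beta\}$ are in $S_{<\kappa}$ for all $\beta<\kappa$.
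\item[(S3)] If $\lambda$ is the next Suslin cardinal after such a $\kappa$, then $\lambda$ is a limit cardinal of cofinality $\omega$, the cardinal $\lambda^+$ is Suslin, and the dual class $\breve S_\lambda$ has the uniformization property.
\end{itemize}
We also use the Milner--Rado theorem \cite{mr}: for infinite $\theta$, every ordinal below $\theta^+$ is a union of sets $\Omega_n$, $n<\omega$, where $\Omega_n$ has order type at most $\theta^n$. This needs no choice, since it can be applied in $L[A]$ for a set $A\subseteq\theta$ coding the ordinal. All powers in this section are ordinal powers.

Fix $\kappa$ and $U$, and put $\theta=j_U(\kappa)$. Ordering $n$-tuples lexicographically shows that $\theta^n=j_U(\kappa^n)<j_U(\kappa^\omega)$. We first represent $j_U(\kappa^\omega)$ on the reals.

\medskip\noindent
{\em Claim 1.} There are wellfounded $\kappa$-Suslin relations $\prec_\beta$ on $\R$, for $\beta<\kappa$, such that the relation
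\[
y\prec x\iff y\prec_\beta x\text{ for $U$-almost all }\beta
\]
is wellfounded of rank at least $j_U(\kappa^\omega)$.

\begin{proof}
Let $G=p[T]\subseteq\R\times B\times B$ be universal for the $\kappa$-Suslin subsets of $B\times B$, where $T$ is a tree on $\omega^3\times\kappa$. Let $G^\gamma=p[T\rest\gamma]$. Since $\kappa$ has uncountable cofinality, $G=\bigcup_{\gamma<\kappa}G^\gamma$.

Each real $x$ codes a partial function $f_x$ from $\kappa$ to $\kappa$ as follows. Given $\beta$, take the least $\gamma$ such that $G^\gamma_x$ contains a pair $(u,v)$ with $\psi(u)=\beta$, and let $f_x(\beta)$ be the least $\psi(v)$ among those pairs. For fixed $\beta,\gamma,\xi$, the set of $x$ for which this procedure finds $\gamma$ and returns $\xi$ is a finite Boolean combination of sets in $S_{<\kappa}$. So $\{x\mid f_x(\beta)=\xi\}\in S_\kappa$. Every $f\colon\kappa\to\kappa$ is some $f_x$, since $\{(u,v)\mid f(\psi(u))=\psi(v)\}$ is a union of $\kappa$ sets in $S_\kappa$.

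Let $<^*$ wellorder $\kappa$ in type $\kappa^\omega$. Put $y\prec_\beta x$ iff $f_y(\beta)$ and $f_x(\beta)$ are defined and $f_y(\beta)<^*f_x(\beta)$. These relations are as required.
\end{proof}

The next claim is the heart of the proof.

\medskip\noindent
{\em Claim 2.} If $j_U(\kappa^+)=\bigcup_{n<\omega}\Omega_n$, then some $\Omega_n$ has order type at least $j_U(\kappa^\omega)$.

\begin{proof}
Let $Z\subseteq\R^5$ be universal for the $\kappa$-Suslin subsets of $\R^4$. View each real as a pair $\langle e,x\rangle$, and define $\kappa$-Suslin relations $<_\beta$ by
\[
q<_\beta\langle e,x\rangle\iff\exists u\,(\psi(u)=\beta\wedge Z(e,e,u,x,q)).
\]
They have the following fixed point property.
\begin{itemize}
\item[$(*)$] For any $\kappa$-Suslin sets $H_\beta\subseteq\R^3$, $\beta<\kappa$, there is an $e$ such that for all $\beta,x,q$, we have $q<_\beta\langle e,x\rangle$ iff $H_\beta(e,x,q)$.
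\end{itemize}
Indeed, $\{(e',u,x,q)\mid u\in B\wedge H_{\psi(u)}(e',x,q)\}$ is $\kappa$-Suslin by (S1), and we take $e$ to be a $Z$-index for it.

Call $p$ {\em good at $\beta$} if it lies in the wellfounded part of $<_\beta$, and then let $F_p(\beta)$ be its rank. The part of $<_\beta$ below $p$ is $\kappa$-Suslin, so $F_p(\beta)<\kappa^+$.

Consider the following game. Player I begins with an integer $n$. Then I and II play reals $q$ and $p$ respectively, digit by digit. If there is a $\beta$ at which $p$ and $q$ are not both good, take the least one; I wins iff $p$ is not good there. If there is no such $\beta$, then I wins iff
\[
[F_p]_U<[F_q]_U\in\Omega_n.
\]

Suppose II has a winning strategy $\tau$. By $(*)$ there is a $q$ whose $<_\beta$-predecessors, for every $\beta$, are exactly the replies $p_n=\tau(n,q)$, $n<\omega$. Suppose $q$ and all the $p_n$ are good below $\beta$. Then each $p_n$ is good at $\beta$, since $\tau$ wins, and so $q$ is good at $\beta$. Thus all these reals are good everywhere, and $F_{p_n}<F_q$ everywhere. But now I defeats $\tau$ by playing $q$ after an $n$ with $[F_q]_U\in\Omega_n$.

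So I has a winning strategy. Let $n$ be its first move, and $\sigma(p)$ the real it produces against $p$. By $(*)$ there is an $e$ such that, writing $p_x=\langle e,x\rangle$ and $q_x=\sigma(p_x)$,
\[
\text{the $<_\beta$-predecessors of $p_x$ are exactly the $q_y$ with $y\prec_\beta x$.}
\]
We show that all $p_x$ and $q_x$ are good at $\beta$, by induction on $\beta$ and, for fixed $\beta$, by induction along $\prec_\beta$. The real $p_x$ is good at $\beta$ because its predecessors are. Then $q_x$ is good at $\beta$, since otherwise $\sigma$ loses to $p_x$.

Since $\sigma$ wins, $[F_{p_x}]_U<[F_{q_x}]_U\in\Omega_n$ for all $x$. If $y\prec x$, then $q_y<_\beta p_x$ for almost all $\beta$, so
\[
[F_{q_y}]_U<[F_{p_x}]_U<[F_{q_x}]_U.
\]
Hence the order type of $\Omega_n$ is at least the rank of $\prec$.
\end{proof}

Claim 2 and the Milner--Rado theorem give $j_U(\kappa^+)\ge\theta^+$. On the other hand, $\kappa^+$ is regular, so $j_U(\kappa^+)$ is the supremum of the increasing sequence $\langle j_U(\gamma)\mid\kappa\le\gamma<\kappa^+\rangle$. Each term has cardinality $|\theta|$. Therefore
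\begin{equation}\label{cof}
\theta^+=j_U(\kappa^+),\quad\text{and $\theta^+$ has cofinality $\kappa^+$.}
\end{equation}
Now let $\lambda$ be the next Suslin cardinal. In view of (\ref{cof}), a crude bound on $\theta$ will be enough. It comes from Martin's diagonal argument.

\medskip\noindent
{\em Claim 3.} $\prec$ is $\lambda^+$-Suslin, and so $\theta<\lambda^{++}$.

\begin{proof}
Let $h_z$, $z\in\R$, list the Lipschitz maps from $\R$ to $\R^2$, continuously in $z$. Put
\[
r_\beta(z)=\{n<\omega\mid h_z(n^\frown z)\in{\prec_\beta}\}.
\]
By (S1), the relation $\exists\beta<\kappa\,(y=r_\beta(z))$ is in $S_\lambda$. For each $z$ it fails of some $y\subseteq\omega$, since the reals cannot be wellordered. By (S3), there is a total function $g$ with graph in $\breve S_\lambda$ such that $g(z)\ne r_\beta(z)$ for all $z$ and $\beta$.

The complement of $A=\{n^\frown z\mid n\in g(z)\}$ is $\lambda^+$-Suslin. So if $\prec$ is not $\lambda^+$-Suslin, Wadge's lemma gives a $z$ such that $h_z$ reduces $A$ to $\prec$. By countable completeness, some $\prec_\beta$ agrees with $\prec$ on all the pairs $h_z(n^\frown z)$, $n<\omega$. Then $g(z)=r_\beta(z)$, a contradiction.
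\end{proof}

If $\theta\ge\lambda$, then $\theta^+$ is $\lambda^+$ or $\lambda^{++}$. Both are regular and larger than $\kappa^+$, which contradicts (\ref{cof}). \qed

\section{Proof of Theorem \ref{main}}

Call $\nu$ {\em $N$-measurable} if $\nu<\rho_{k(N)}(N)$ and $\nu$ is the critical point of a total extender on the $N$-sequence. An $N$-measurable cutpoint $\beta$ {\em begins the top block} of $N$ if nothing above $o(\beta)^N$ is $N$-measurable. Like \cite{jss}, we rely on Steel's Suslin representations, and we quote them by the numbers used there.

\begin{theorem}[Steel {\cite[2.19, 2.27]{mpsc}}]\label{steel}
Let $N$ be the limit of a projectum stable mouse pair $(Q,\Psi)$.
\begin{itemize}
\item[(a)] $|o(N)|$ is a Suslin cardinal, and the set of codes of normal trees by $\Psi$ that have a last model and do not drop on the main branch is $|o(N)|$-Suslin.
\item[(b)] If $\beta$ begins the top block of $N$, then $|\beta|$ is a Suslin cardinal.
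\end{itemize}
\end{theorem}

Write $M=M_\infty(P,\Sigma)$, $\rho=\rho_{k(P)}(M)$, and $o(\mu)=o(\mu)^M$. By Lemma \ref{local}(b), if $\xi<\rho$ is a successor cardinal and a cutpoint of $M$, then $M|\xi$ is itself a mouse limit. So $|\xi|$ is a Suslin cardinal.

\begin{lemma}\label{coherence}
\begin{itemize}
\item[(a)] If $F$ is on the $M$-sequence and $\mu<\crit(F)\le o(\mu)$, then $\lambda(F)\le o(\mu)$.
\item[(b)] If $\mu$ is a cutpoint of $M$, and $\xi<o(M)$ is the least cardinal of $M$ above both $\mu$ and $o(\mu)$, then $\xi$ is a cutpoint of $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $M|\crit(F)\prec M|\lambda(F)$. If $o(\mu)<\lambda(F)$, then $o(\mu)$ is definable from $\mu$ in the larger model, so $o(\mu)<\crit(F)$.

(b) Suppose $F$ overlaps $\xi$. Its critical point is a cardinal of $M$ below $\xi$. It is not below the cutpoint $\mu$, and it is not $\mu$, since $o(\mu)<\xi$. So $\mu<\crit(F)\le o(\mu)<\xi\le\lambda(F)$, contrary to (a).
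\end{proof}

\begin{lemma}\label{block}
Let $\kappa$ be any Suslin cardinal of uncountable cofinality with $\kappa^+\le o(M)$. Then there is a next Suslin cardinal $\lambda$, and $o(\mu)=\lambda$ for some cutpoint $\mu<\kappa^+$ of $M$.
\end{lemma}

\begin{proof}
The cardinal $|o(M)|=|\rho|$ is Suslin and exceeds $\kappa$. So $\lambda$ exists and $\lambda\le\rho$. By the remark after Theorem \ref{steel}, no successor cardinal of $M$ in the interval $(\kappa^+,\lambda)$ is a cutpoint.

Let $\xi$ be the least cardinal of $M$ above $\kappa^+$. It lies in that interval, because $\lambda$ is a limit cardinal. Choose $F$ overlapping $\xi$ with $\mu=\crit(F)$ least. Then $\mu\le\kappa^+$ and $\xi<\lambda(F)$. If some $\mu'<\mu$ had $o(\mu')>\mu$, Lemma \ref{coherence}(a) would give $o(\mu')>\xi$, against the choice of $\mu$. So $\mu$ is a cutpoint. Also $o(\mu)\ge\lambda$, since otherwise Lemma \ref{coherence}(b) would give a successor cardinal cutpoint in $(\kappa^+,\lambda)$.

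If $M$ has a cardinal strictly between $o(\mu)$ and $\rho$, let $N$ be $M$ cut at the least one. Otherwise let $N=M$. In either case $N$ is a mouse limit whose top block begins at $\mu$. So $|\mu|$ is Suslin. Since $\kappa^+$ is not Suslin, $\mu<\kappa^+$.

Finally, if $o(\mu)>\lambda$, then Theorem \ref{existence} gives a measure $U$ on $\kappa$ with $\lambda\le j_U(\kappa)$. This contradicts Theorem \ref{bound}.
\end{proof}

Now let $\kappa$ be as in Theorem \ref{main}. By (S3), the Suslin cardinals of uncountable cofinality are cofinal in $\kappa$; here we use also that the successor of any Suslin cardinal of cofinality $\omega$ is Suslin \cite[3.28]{jackson}. Let $\kappa'<\kappa$ be one of them, and $\lambda'$ the next Suslin cardinal. By Lemmas \ref{block} and \ref{coherence}(b), the cardinal successor of $\lambda'$ in $M$ is a cutpoint between $\kappa'$ and $\kappa$. This proves (1).

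In particular $\kappa$ is a cutpoint. So the $\mu$ that Lemma \ref{block} gives for $\kappa$ is at least $\kappa$, which proves (2). If $\mu>\kappa$, then $o(\kappa)\le\mu<\kappa^+$, because $\mu$ is a cutpoint. This proves (3). \qed

\section{Proof of Theorem \ref{four}}

\noindent
{\em Proof of (a).} This is the argument of \cite{jss}. By Theorem \ref{main}(3) it is enough to refute $o(\kappa)<\kappa^+$. In that case, let $\xi\le\kappa^+$ be the cutpoint above $\kappa$ given by Lemma \ref{coherence}(b). By Lemma \ref{local}(b), $M_\infty|\xi=M_\infty(Q,\Psi)$ for an initial segment $(Q,\Psi)$ of some iterate. Thus $\xi$ has cofinality $\omega$, so $\xi<\kappa^+$, and $\Psi$ is $\kappa$-Suslin by hypothesis.

A stack fails to be by $\Psi$ iff $\Psi$ chooses a different branch at some stage of it. So the complement of $\Psi$ is $\kappa$-Suslin too. When $S_\kappa$ is closed under $\forall^\R$, we have $S_\kappa\cap\breve S_\kappa=S_{<\kappa}$ \cite[\S3]{jackson}. Kunen--Martin, applied to the ordering of the direct limit, now gives $\xi<\kappa$, a contradiction. \qed

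\bigskip\noindent
{\em Proof of (b).} Let $M$ now be the countable premouse in the hypothesis. Woodinness is understood to be witnessed by the extender sequence. Call a premouse $N$ {\em $\delta$-large} if it is active, $\delta$ is Woodin in $N$, and $N$ has infinitely many Woodin cardinals between $\delta$ and the critical point of its last extender. Let $\eta$ be the least {\em cardinal} of $M$ for which $M$ has an $\eta$-large level. Then $\eta$ is at most the least Woodin cardinal of $M$. Our pair is $P=M|\eta$, with its inherited strategy.

The idea is that $P$ has $\delta$-large levels in which $\delta$ is later collapsed. They push the limit of a proper initial segment of $P$ above $\kappa$, but not up to $\kappa^+$. We use the standard facts about genericity iterations, $Q$-structures and $L(\R)$ from \cite[\S\S6--7]{outline}.

\medskip\noindent
{\em Claim 1.} If $N\lhd M$ is $\delta$-large, then $o(M_\infty(N|\delta))\ge\kappa^+$.

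\begin{proof}
Let $A$ be a universal $\Pi^2_1$ set of $L(\R)$. By Lemma \ref{local}(a), trees on $N|\delta$ act on $N$, taken with degree $0$. Any real $x$ can be made generic for the extender algebra at the image of $\delta$ by such a tree, normal and nondropping, with last model $N'$. For any such $N'$, we have $x\in A$ iff $N'[x]$ satisfies that $x\in A$ holds in the $L(\R)$ of the symmetric collapse of its next $\omega$ Woodin cardinals. By Theorem \ref{steel}(a), $A$ is $|o(M_\infty(N|\delta))|$-Suslin. But $A$ is not $\kappa$-Suslin.
\end{proof}

In particular, $\kappa^+\le o(M_\infty(P))$. Since $\eta$ is Woodin in a level of $M$, we can fix $\nu<\eta$ with $o(\nu)^P=\eta$. Put
\[
Q=M|(\nu^{++})^M .
\]

\medskip\noindent
{\em Claim 2.} $o(M_\infty(Q))<\kappa^+$.

\begin{proof}
By the choice of $\eta$, each limit cardinal $\delta$ of $Q$ has a $Q$-structure in $Q$ that is $\omega$-small above $\delta$. This property is first order. Let $\cT$ be a normal tree on an iterate of $Q$ whose main branch does not drop. At each limit stage $\alpha$, the ordinal $\delta(\cT\rest\alpha)$ is a limit cardinal of the last model. So the $Q$-structure of the branch chosen at $\alpha$ is $\omega$-small above $\delta(\cT\rest\alpha)$.

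If $\cT$ is by the strategy, these $Q$-structures are iterable above $\delta(\cT\rest\alpha)$. Being $\omega$-small there, they have strategies in $L(\R)$. Conversely, in a tree on a tame mouse at most one cofinal branch has an iterable $Q$-structure, and the correct branch has one. So $\cT$ is by the strategy iff all its $Q$-structures are iterable in $L(\R)$. This condition is $(\Sigma^2_1)^{L(\R)}$. The ordering of the direct limit is therefore $\kappa$-Suslin in the codes, and Kunen--Martin applies.
\end{proof}

\medskip\noindent
{\em Claim 3.} $o(M_\infty(Q))>\kappa$.

\begin{proof}
Apply condensation to the hull of $(\nu^+)^M+1$ in a sufficiently high level of $M$. This gives a $\delta$-large $N\lhd Q$, with $(\nu^+)^M<\delta$, such that $K=N|\delta$ satisfies $o(\nu)^K=\delta$. Note that $K$ and $Q$ have the same subsets of $\nu$.

By Claim 1 and the proof of Theorem \ref{main}(1), the successor cardinal cutpoints of $M_\infty(K)$ are cofinal in $\kappa$. It follows that $\pi_{K,\infty}(\nu)\ge\kappa$. Fix such a cutpoint $\zeta<\kappa$. We show that $\zeta\le o(M_\infty(Q))$. This is enough, since $o(M_\infty(Q))$ has cofinality $\omega$ and $\kappa$ is regular.

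Take a normal tree $\cT$ from $K$ to an iterate $K'$ with $\zeta=\pi_{K',\infty}(\zeta')$, and let $S=K'|\zeta'$. Then $\zeta'<\pi_{K,K'}(\nu)$, and $o(M_\infty(S))=\zeta$ by Lemma \ref{local}(b). Let $\alpha$ be the first node on the main branch at which either the branch ends or its next critical point exceeds $i_{0,\alpha}(\nu)$. Then $S$ is a cardinal initial segment of $\cM^\cT_\alpha$ below $i_{0,\alpha}(\nu)$, and by strategy coherence it inherits the same strategy there.

Lift $\cT\rest(\alpha+1)$ to a tree on $Q$, with last model $Q'$ and last lifting map $\sigma$. Each extender on the branch to $\alpha$ has critical point at most the current image of $\nu$, and the current images of $K$ and $Q$ have the same subsets of that ordinal. So the lifted branch does not drop. Thus $Q'$ is an iterate of $Q$, and $\sigma(S)$ is $Q'$ cut at a successor cardinal. By internal lift consistency and Lemma \ref{local}(a), every nondropping stack on $S$ by its strategy copies under $\sigma$ to a nondropping stack on $Q'$ by its strategy.

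For $y<\zeta$, consider all such stacks on $S$ whose last model contains a preimage of $y$. Send that preimage through the copy map and then into $M_\infty(Q)$, and let $h(y)$ be the least value obtained. If $y'<y$, extend a stack that attains $h(y)$ until it also has a preimage of $y'$. Copy maps commute with iteration maps, so the value for $y$ is unchanged, and the value for $y'$ is smaller. Hence $h$ is an increasing map from $\zeta$ into $o(M_\infty(Q))$.
\end{proof}

By Lemma \ref{uncover}, there is an iterate of $P$ that has $Q$ as an initial segment, and in which $o(Q)$ is a successor cardinal and a cutpoint. By Lemma \ref{local}(b), $o(M_\infty(Q))$ is then a cutpoint of $M_\infty(P)$. It lies strictly between $\kappa$ and $\kappa^+$, by Claims 2 and 3. So $o(\kappa)^{M_\infty(P)}<\kappa^+$. \qed

\end{document}
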